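\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\HH{{\cal H}}
\def\Var{\mathop{\rm Var}}
\def\Cov{\mathop{\rm Cov}}
\def\jp#1{\langle #1\rangle}
\def\qed{\hfill$\Box$\medskip}
\def\proof{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\Large The exact rate of strong approximation\\ for three-dimensional Wiener sausages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\slshape\bfseries Abstract.} We characterize, by an integral test, the rates at which the centered volume of the three-dimensional Wiener sausage can be approximated almost surely by a Brownian motion with clock $t\log t$. In particular, the error $\sqrt t\,(\log\log t)^\gamma/\log t$ is attainable if and only if $\gamma>5/2$. Cs\'aki and Hu had obtained $\sqrt t\,(\log t)^{1/4+\delta}$. With the best deterministic clock the threshold is $\gamma>1/2$, and no process with independent increments does better. If one Brownian motion has to serve several compact sets, the optimal error is $\sqrt{t\log\log t}$.

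\medskip
{\slshape\bfseries AMS Classification.} 60F15, 60J65.
\end{quote}

\section{Introduction}

Let $B$ be a Brownian motion in $\R^3$ and let $K\subset\R^3$ be compact. The Wiener sausage over a time interval $I$ and the volume process are
$$S(I)=\bigcup_{s\in I}(B_s+K),\qquad V_t=m(S[0,t]),$$
where $m$ is Lebesgue measure. We add a superscript $K$ when several sets are involved. Let $\C=\C(K)$ be the Newtonian capacity for the Green function $G(y)=1/(2\pi|y|)$. We assume $\C>0$, since otherwise $V$ vanishes. Put
$$\sigma=\frac{\C^2}{\pi\sqrt2},\qquad v(t)=\C t+\frac{4\C^2}{(2\pi)^{3/2}}\sqrt t,\qquad X_t=\frac{V_t-\E V_t}{\sigma}.$$
Kesten, Spitzer and Whitman (see \cite{IM}) showed that $V_t/t\to\C$ a.s., and Spitzer \cite{S} that $\E V_t=v(t)+o(\sqrt t)$. Le Gall \cite{LG} proved that $X_t/\sqrt{t\log t}$ is asymptotically standard normal. The almost sure version is due to Cs\'aki and Hu \cite{CH}:

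\medskip\noindent{\bf Theorem A} {\it Given compact sets $K_1,\dots,K_l$, there is a linear Brownian motion $\beta$ such that a.s., for every $i$ and every $\delta>0$,}
$$V_t^{K_i}=\C(K_i)t+\sigma^{K_i}\beta(t\log t)+o\big(\sqrt t\,(\log t)^{1/4+\delta}\big).$$

Bass and Kumagai \cite{BK} had earlier treated the range of a random walk in ${\mathbb Z}^3$, also with an error $\sqrt n$ times a positive power of $\log n$. See \cite{CSS} for later work on related sausages. We know of no improvement of Theorem A, and of no lower bound for its error term.

We determine the attainable errors exactly. In the next two theorems $f$ is any positive function that is nondecreasing for large $t$. The probability space may be enlarged.

\begin{theorem}\label{T1}
Let $\displaystyle {\cal I}(f)=\int^\infty\frac{f(t)^2(\log\log t)^4}{t(\log t)^3}\,dt$.

{\rm(i)} If ${\cal I}(f)<\infty$, there is a linear Brownian motion $\beta$ such that
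$$V_t=v(t)+\sigma\beta(t\log t)+o\big(\sqrt t/f(t)\big)\qquad\mbox{a.s.}$$

{\rm(ii)} If ${\cal I}(f)=\infty$, then for every Brownian motion $\beta$ defined on the same space as $B$,
$$\limsup_{t\to\infty}\frac{f(t)}{\sqrt t}\,\big|V_t-v(t)-\sigma\beta(t\log t)\big|=\infty\qquad\mbox{a.s.}$$
\end{theorem}

\begin{theorem}\label{T2}
Let $\displaystyle {\cal J}(f)=\int^\infty\frac{f(t)^2}{t(\log t)^3}\,dt$.

{\rm(i)} If ${\cal J}(f)<\infty$, there are a deterministic increasing clock $\varphi(t)=t\log t+O(t\log\log t)$ and a Brownian motion $\beta$ such that $V_t=v(t)+\sigma\beta(\varphi(t))+o(\sqrt t/f(t))$ a.s.

{\rm(ii)} If ${\cal J}(f)=\infty$, then for every right-continuous process $Z$ with independent increments defined on the same space as $B$, we have $\limsup_{t\to\infty}f(t)|V_t-Z_t|/\sqrt t=\infty$ a.s.
\end{theorem}

Thus the error $\sqrt t\,(\log\log t)^\gamma/\log t$ is attainable with the clock $t\log t$ if and only if $\gamma>5/2$. It is attainable with some deterministic clock and centering if and only if $\gamma>1/2$. These errors are smaller than $\sqrt t$, the size of the overlap between the two halves of the sausage, which is not Gaussian.

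For several sets there is a further obstruction.

\begin{theorem}\label{T3}
For compact sets $K,K'$ of positive capacity, there is a constant $\kappa(K,K')<\infty$ such that
$$\limsup_{t\to\infty}\frac{|X^K_t-X^{K'}_t|}{\sqrt{2t\log\log t}}=\kappa(K,K')\qquad\mbox{a.s.}$$
Moreover $\kappa(K,\varrho K)>0$ for every positive $\varrho\ne1$.
\end{theorem}

This gives the optimal form of Theorem A with its original centering.

\begin{corollary}\label{C1}
The error in Theorem A can be replaced by $O(\sqrt{t\log\log t})$, and by $O(\sqrt t)$ if $l=1$. The first $O$ cannot be replaced by $o$ when $K_2=2K_1$, and the second can never be replaced by $o$.
\end{corollary}

We do not use intersection local times, on which \cite{CH} is based. The proof of Theorems \ref{T1} and \ref{T2} has two steps:

(i) Couple $X$ with the Gaussian process that has the same covariance, with an error $O(\sqrt t\,(\log t)^{-51/50})$. Most of the variance comes from short time scales. These supply an independent Gaussian noise, large enough to hide the non-Gaussian contribution of the long scales.

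(ii) Solve the problem for this Gaussian process. Near time $t$, its increments over a length $s$ have variance about $s\log s$, whereas those of $\beta(t\log t)$ have variance about $s\log t$. The integral tests say at which scales this discrepancy can be detected from one path.

Several ingredients are borrowed. The repeated halving of the sausage is Le Gall's \cite{LG}, the overlap bound (\ref{ov}) is proved in \cite{CH}, and Proposition \ref{Pcov} is modelled on the variance computation of Jain and Pruitt \cite{JP}. Conditioning on part of the randomness to create independence is an idea of Berkes, Liu and Wu \cite{BLW}. Gou\"ezel used Gaussian smoothing \cite{Go1}, and couplings of absolutely continuous laws \cite{Go2}, for almost sure invariance principles. Lemma \ref{Ltr} is a standard transport bound, cf.\ \cite{OV}. Lemma \ref{Lhel} combines the second moment identity of \cite{IS} with moment matching, as in \cite{WY}.

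Section 2 contains general coupling estimates. Section 3 studies the increments of the sausage. Step (i) is carried out in Section 4, and step (ii) and the proofs of the theorems in Section 5.

We write $\|\xi\|_p$ for the $L^p$-norm, $\{\xi\}=\xi-\E\xi$, and $\jp y=1+|y|$. For a process $Z$ and $I=[a,b]$, we put $Z(I)=Z_b-Z_a$ and $|I|=b-a$. Positive constants $c$ may depend on $K$ and $p$ and may change from line to line. The letter $g$ denotes a finite or infinite sequence of independent standard normal variables.

\section{Coupling estimates}

Couplings will be composed by the usual gluing lemma. Call two random sequences {\it tail equivalent} if they have a coupling in which a.s.\ all but finitely many coordinates coincide. By Goldstein's theorem (\cite{G}, see also \cite[Chapter 4]{T}), this holds if and only if their laws agree on the tail $\sigma$-field. Let $H^2=\int(\sqrt p-\sqrt q)^2$ be the squared Hellinger distance.

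\begin{lemma}\label{Ltail}
Two sequences are tail equivalent in each of the following cases.

{\rm(a)} One law is absolutely continuous with respect to the other, and the latter has a trivial tail.

{\rm(b)} They are $g+z$ and $g+z'$, where $g$ is independent of $(z,z')$ and $\sum_j(z_j-z_j')^2<\infty$ a.s.

{\rm(c)} Their laws are products $\bigotimes\mu_i$ and $\bigotimes\nu_i$ of finite-dimensional laws with positive densities, and $\sum_i H^2(\mu_i,\nu_i)<\infty$.
\end{lemma}

\proof In case (a) the laws clearly agree on the tail. In case (b) they do so given $(z,z')$, by the Cameron--Martin theorem and Kolmogorov's zero-one law. Case (c) reduces to (a) by Kakutani's theorem.\qed

\begin{lemma}\label{Ltr}
Let $x_0,x_1$ be integrable random vectors in $\R^d$, let $x_\theta=x_0+\theta(x_1-x_0)$, and let $\|\cdot\|$ be a norm. The laws of $x_0$ and $x_1$ have a coupling whose mean distance is at most
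$$\int_0^1\E\big\|\E[x_1-x_0\mid x_\theta]\big\|\,d\theta .$$
\end{lemma}

\proof For a smooth $1$-Lipschitz function $F$, the derivative of $\E F(x_\theta)$ is $\E\big[\nabla F(x_\theta)\cdot\E[x_1-x_0\mid x_\theta]\big]$. Apply Kantorovich--Rubinstein duality.\qed

The next lemma says that a noisy observation of a small vector reveals little.

\begin{lemma}\label{Lpost}
Let $\HH$ be a $\sigma$-field and $\xi$ a random variable with $\E[\xi\mid\HH]=0$. Let $z,z_0$ be random vectors in $\R^d$, with $z_0$ $\HH$-measurable, and let $g$ be independent of $(\HH,\xi,z)$. For $p\ge2$, with $c$ depending only on $p$,
$$\big\|\E[\xi\mid\HH,\,g+z]\big\|_p\le c\,\|\xi\|_{2p}\,\big\||z-z_0|\big\|_{2p}.$$
\end{lemma}

\proof Let $z'$ have the same conditional law as $z$ given $\HH$, and be conditionally independent of $(\xi,z,g)$. Put $u=|z-z'|$, and let $\phi_1,\phi_2$ be the standard Gaussian densities centered at $z,z'$. If $F$ is bounded and jointly measurable with respect to $\HH$ and $x\in\R^d$, then $\E[\xi F(g+z')]=0$. Hence
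$$\E[\xi F(g+z)]=\E\Big[\xi\int F\,\tanh(\Lambda/2)\,(\phi_1+\phi_2)\,dx\Big],\qquad\Lambda=\log(\phi_1/\phi_2).$$
Under $\phi_1$ and $\phi_2$, $\Lambda$ is normal with mean $\pm u^2/2$ and variance $u^2$. Since $|\tanh x|\le1\wedge|x|$, we get $\int|\tanh(\Lambda/2)|^p(\phi_1+\phi_2)\le cu^p$. The pairs $(\HH,g+z)$ and $(\HH,g+z')$ have the same law, so H\"older's inequality bounds the display by $c\|\xi u\|_p\|F(g+z)\|_{p/(p-1)}$. Finally $\|u\|_{2p}\le2\||z-z_0|\|_{2p}$.\qed

\begin{lemma}\label{Lhel}
Let $w\in\R^d$ be centered, with $\E e^{w\cdot x}\le e^{\rho^2|x|^2/2}$ for all $x$. Let $\hat w$ be centered Gaussian with the same covariance, and let $g$ be independent of both. If $\vartheta=\rho^2\sqrt d\le1/4$, then $H^2(g+w,g+\hat w)\le c\,\vartheta^{5/2}$ for an absolute constant $c$.
\end{lemma}

\proof Let $p,q$ be the densities of $g+w$ and $g+\hat w$ with respect to the standard Gaussian law $\nu$. Taking $w,w',\hat w,\hat w'$ independent, where primes denote copies, we have
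$$\int(p-q)^2d\nu=\E e^{w\cdot w'}-2\E e^{w\cdot\hat w}+\E e^{\hat w\cdot\hat w'}.$$
The three scalar products are centered and have the same variance. The vector $\hat w$ satisfies the same sub-Gaussian bound as $w$. If $U$ is one of the products, then, using $e^{|x|^2/2}=\E e^{x\cdot g}$,
$$\E e^{\lambda U}\le\E e^{\lambda^2\rho^4|g|^2/2}=(1-\lambda^2\rho^4)^{-d/2}\le2\qquad\mbox{for }\lambda=\pm1/(2\vartheta).$$
So $\E|e^U-1-U-U^2/2|\le c\vartheta^3$. It follows that $\int(p-q)^2d\nu\le c\vartheta^3$, and also $\int(q-1)^2d\nu\le c\vartheta^2$, whence $\nu(q<1/2)\le c\vartheta^2$. Now integrate
$$(\sqrt p-\sqrt q)^2\le2(p-q)^2+|p-q|1_{\{q<1/2\}}$$
and use the Cauchy--Schwarz inequality.\qed

The last result of this section is the source of the integral tests.

\begin{proposition}\label{Pgauss}
Let $(x_j)_{j\ge1}$ be centered Gaussian with covariance ${\rm Id}+A$, where $\|A\|_{\ell^2\to\ell^2}\le1/2$. Let $\epsilon_j,\theta_j>0$ satisfy
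$$\sum_kA_{jk}^2\le\epsilon_j^2,\qquad\sum_j\epsilon_j^2\exp(-\theta_j^2/\epsilon_j^2)<\infty.$$
Then $x$ and $g$ can be coupled so that $\sup_j|x_j-g_j|/\theta_j<\infty$ a.s.
\end{proposition}

\proof First keep only the indices $N\le j\le N'$, and put $\|x\|=\max|x_j|/\theta_j$. Let $x^s$ be centered Gaussian with covariance $C_s={\rm Id}+sA$. Let $F$ be smooth, with $|F|\le1$ and Lipschitz constant $1/4$. Gaussian integration by parts gives
$$\frac d{ds}\E F(x^s)=\E[\nabla F\cdot b](x^s),\qquad b(x)=\tfrac12AC_s^{-1}x.$$
The variable $b_j(x^s)$ is normal with variance at most $\epsilon_j^2/2$, and $|\nabla b_j|\le\epsilon_j$. Write $b=b'+u$, where $b_j'$ is the point of $[-\theta_j,\theta_j]$ nearest to $b_j$. Then $|\nabla F\cdot b'|\le1/4$. Also $\E[\nabla F\cdot u]=\E[F\,\delta(u)]$, where $\delta(u)=u\cdot C_s^{-1}x-{\rm div}\,u$, and
$$\E\,\delta(u)^2=\E\Big[u\cdot C_s^{-1}u+\sum_{j,k}\partial_ju_k\,\partial_ku_j\Big]\le\sum_j\E\big[2u_j^2+|\nabla u_j|^2\big]\le3\sum_{j\ge N}\epsilon_j^2e^{-\theta_j^2/\epsilon_j^2}.$$
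So for $N$ large, $|\E F(x)-\E F(g)|\le1/2$ uniformly in $N'$. Duality for the metric $1\wedge(\|x-y\|/4)$ gives a coupling in which $\|x-g\|\le4$ with probability at least $1/2$.

Extend it to the whole sequences and take a weak limit as $N'\to\infty$. We get a coupling in which the event $\{\sup_j|x_j-g_j|/\theta_j<\infty\}$ has positive probability. Condition on this event. The new marginals are absolutely continuous with respect to the laws of $x$ and $g$. Both laws have trivial tail. For $x$, this is because its covariance is bounded above and below, so that the closed spans of $(x_j)_{j\ge N}$ decrease to $\{0\}$. By Lemma \ref{Ltail}(a), the new marginals are tail equivalent to $x$ and $g$, and we compose the three couplings.\qed

\section{Increments of the sausage}

Let $p_s$ be the heat kernel, $G_s=\int_0^sp_u\,du$, and let $(\F_t)$ be the filtration of $B$. Put
$$T_y=\inf\{t\ge0:y\in B_t+K\},\quad Q_s(y)=\P(T_y\le s),\quad h(y)=\P(T_y<\infty),\quad q_k=Q_k-Q_{k-1}.$$
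Off a Lebesgue-null subset of $K$, we have $h=G*\mu$, where $\mu$ is the equilibrium measure of $K$, of mass $\C$. Convolving $p_{k-1}$ with $Q_1(y)\le ce^{-2|y|}$, and then summing over $k$, gives
\begin{equation}\label{hit}
q_k(y)\le\P(y\in S[k-1,k])\le ck^{-3/2}e^{-|y|/\sqrt k},\qquad\P(y\in S[s,\infty))\le\frac c{\jp y+\sqrt s}.
\end{equation}
Put $\omega_s(y)=\jp y^{-1}(\jp y+\sqrt s)^{-1}$. Splitting the integral at $s/2$ shows that
\begin{equation}\label{conv}
\int_0^s(1+u)^{-3/2}e^{-|y|/\sqrt{1+u}}(1+s-u)^{-1/2}du\le c\,\omega_s(y).
\end{equation}
With (\ref{hit}) and the strong Markov property at $T_y$, this gives, for all $y$ and $z$,
\begin{equation}\label{ret}
\P(T_y\le s,\ z\in S[s,\infty))\le c\,\omega_s(y).
\end{equation}
The Markov property at time $s$ also gives
\begin{equation}\label{last}
Q_s(y)=G_s*\mu(y)+\P(y\in S[0,s]\cap S[s,\infty)).
\end{equation}
Fix $R_0\ge8$ with $K\subset\{|x|\le R_0/8\}$, and let $H_s=h-\C(G-G_s)$. Note that $|\nabla(G-G_s)(y)|\le c/(|y|^2+s)$. So (\ref{ret}), (\ref{last}) and Taylor's formula yield, for $|y|\ge R_0$, $|w|\le|y|/4$ and $s\ge0$,
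\begin{equation}\label{exp}
Q_s(y-w)=H_s(y)-\C\,w\cdot\nabla G(y)+O\big(\jp w^2(\omega_s(y)+|y|^{-3})\big).
\end{equation}
In particular $Q_s(y)=\C G_s(y)+O(|y|^{-2})$, uniformly in $s\le\infty$.

Integrating (\ref{last}) and reversing time on $[0,t]$, we get $\E V_t=\C t+\int Q_th$. The region $|y|>t$ is negligible by (\ref{hit}), and $\int G_tG=\int_0^t\E G(B_s)ds=4(2\pi)^{-3/2}\sqrt t$. Hence
\begin{equation}\label{mean}
\E V_t=v(t)+O(\log t).
\end{equation}

From now on, time intervals have integer endpoints and positive length.

\begin{lemma}\label{Lmom}
Let $p\ge2$ and let $I=[a,b]$.

{\rm(a)} Let $J$ be an interval, possibly unbounded, that does not overlap $I$ and lies at distance $d\ge0$ from it. Then $\Omega=m(S(I)\cap S(J))$ satisfies
\begin{equation}\label{ov}
\|\Omega\|_p\le c\sqrt{|I|},\qquad\E\Omega^2\le c|I|^{5/4}(|I|+d)^{-1/4}.
\end{equation}

{\rm(b)} If $I$ is cut into $N$ equal intervals $I_l$, then
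$$\Big\|\Big\{m(S(I))-\sum_lm(S(I_l))\Big\}\Big\|_p\le c\sqrt{|I|}\log(2N).$$
Moreover, $\|\sup_{t\in I}|X_t-X_a|\|_p\le c\sqrt{|I|}\log(2|I|)$.

{\rm(c)} If $0\le T\le u\le a$ are integers, $u\ge1$ and $|I|\le b/4$, then
$$\big\|\E[\{m(S(I)\setminus S[T,a])\}\mid\F_u]\big\|_p\le c\,\frac{|I|}{\sqrt{b-u}}\cdot\frac ub.$$
\end{lemma}

\proof We may take $p$ to be an integer. By the strong Markov property,
\begin{equation}\label{kac}
\P(y_1,\dots,y_p\in S[0,\infty))\le c\sum_\pi\prod_{i=1}^p\jp{y_{\pi(i)}-y_{\pi(i-1)}}^{-1},
\end{equation}
where $\pi$ runs over permutations and $y_{\pi(0)}=0$.

(a) Reverse time at the endpoint of $I$ nearest to $J$. Then $\Omega$ is dominated in law by $m(S[0,|I|]\cap\tilde S[d,\infty))$, where $\tilde S$ is an independent sausage. Integrating the square of (\ref{kac}) shows that the part of this intersection within distance $r\ge1$ of the origin has volume at most $cr$ in every $L^p$. Take $r=k\sqrt{|I|}$ and sum over $k$, using H\"older's inequality and the Gaussian tail of $\max_{s\le|I|}|B_s|$. This gives the first bound. With (\ref{hit}), we also get $\E\Omega\le c|I|(|I|+d)^{-1/2}$. The second bound follows from $\E\Omega^2\le(\E\Omega\,\E\Omega^3)^{1/2}$.

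(b) Halve $I$ repeatedly, as evenly as possible, until the $I_l$ are reached. The overlaps between sibling intervals of one generation are independent. By (a) and the Marcinkiewicz--Zygmund inequality, their centered sum has norm at most $c\sqrt{|I|}$. There are $O(\log(2N))$ generations, which proves the first bound. With $N=|I|$, and (a) for the overlap with $S[0,a]$, we get $\|X(I)\|_p\le c\sqrt{|I|}\log(2|I|)$. The maximal inequality follows by chaining down to unit intervals, with $p>2$, since $V$ is monotone and $V_{k+1}-V_k\le m(S[k,k+1])$.

(c) Let $q=\sum_{a-u<k\le b-u}q_k$. Up to an additive constant, the conditional expectation is minus the integral of $q$ over $S[T,u]-B_u$. By time reversal, (\ref{kac}) and (\ref{hit}), this integral has norm at most
$$c\sup_x\int q(y)\jp{y-x}^{-1}dy\le c\sum_{a-u<k\le b-u}k^{-1/2}\le\frac{c|I|}{\sqrt{b-u}}.$$
This suffices if $u>b/4$. Otherwise use $q\le c|I|b^{-3/2}$ and $\|V_u\|_p\le cu$.\qed

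We now come to the main estimate of this section. Let $R_{ij}=\Cov(X_i-X_{i-1},X_j-X_{j-1})$.

\begin{proposition}\label{Pcov}
We have $|R_{ij}|\le c/(1+|i-j|)$. Moreover, there are a sequence $\chi$ and a real number $c_0$ such that, for $i,k\ge1$ and as $s\to\infty$,
$$R_{i,i+k}=\chi(k)+O\big(k^{-4/3}+(ik)^{-1/2}\big),\qquad\sum_{k\le s}\chi(k)=\tfrac12\log s+c_0+o(1).$$
\end{proposition}

\proof The diagonal terms are bounded. Conditioning on $\F_i$ and reversing time on $[0,i]$ gives
\begin{equation}\label{Rform}
\sigma^2R_{i,i+k}=-\int q_k(y)\psi_i(y)\,dy,\qquad\psi_i(y)=\Cov\big(F_i,1_{\{T_y\le i\}}\big),
\end{equation}
where $F_i=m(S[0,1]\setminus S[1,i])$. The function $\psi_i$ is bounded uniformly in $i$. We claim that, for a fixed vector ${\bf a}$ and $|y|\ge R_0$,
\begin{equation}\label{psi}
\psi_i(y)=-\C^3G(y)^2+{\bf a}\cdot\nabla G(y)+O(\varepsilon),\qquad\varepsilon=\omega_i(y)+|y|^{-3}.
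\end{equation}

At an exponentially small cost, assume that $B_1$ and $S[0,1]$ lie within distance $|y|/8$ of the origin. Put $s=i-1$ and $w=B_1$, and let $\P_w$ denote the law of Brownian motion started at $w$. Then $\E[F_i1_{\{T_y\le i\}}\mid\F_1]$ is the integral over $z\in S[0,1]$ of
$$\P_w(T_y\le s<T_z)=\P_w(T_y\le s)-\P_w(T_z\le T_y\le s)-\P_w(T_y<T_z\le s).$$
In the error terms we omit fixed powers of $\jp w+\jp z$, which are harmless after integration.

The first term is given by (\ref{exp}). The second equals $\E_w[Q_{s-T_z}(y-B_{T_z});T_z\le s]$, up to the probability $O(|y|^{-3})$ of visiting $y-K$, $z-K$ and $y-K$ in this order. We apply (\ref{exp}) again. Since $\P_w(u<T_z<\infty)\le c(1+u)^{-1/2}$, we have $\E_w[\omega_{s-T_z}(y);T_z\le s]=O(\varepsilon)$, and by (\ref{conv}),
$$\E_w[H_s(y)-H_{s-T_z}(y);T_z\le s]=\C\int_0^sp_u(y)\,\P_w(s-u<T_z\le s)\,du=O(\varepsilon).$$
So the second term is
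$$H_s(y)\P_w(T_z\le s)-\C\,\E_w[B_{T_z};T_z<\infty]\cdot\nabla G(y)+O(\varepsilon).$$
By (\ref{hit}) and (\ref{ret}), the third term is $\P_w(T_y<T_z<\infty)+O(\varepsilon)$. The strong Markov property gives
\begin{align*}
\P_w(T_y<T_z<\infty)&=\P_w(T_y<T_z)\big(\C G(y)+O(|y|^{-2})\big),\\
\P_w(T_y<T_z)&=h(y-w)-\E_w[h(y-B_{T_z});T_z<T_y]=\C G(y)\P_w(T_z=\infty)+O(|y|^{-2}).
\end{align*}
Altogether, for a vector ${\bf a}(w,z)$ of at most linear growth,
$$\P_w(T_y\le s<T_z)=H_s(y)\P_w(T_z>s)-\C^2G(y)^2\P_w(T_z=\infty)+{\bf a}(w,z)\cdot\nabla G(y)+O(\varepsilon).$$
Integrate over $z\in S[0,1]$ and take expectations. The first probability on the right becomes $\E F_i$. The second becomes $\E\,m(S[0,1]\setminus S[1,\infty))=\C$, by (\ref{last}). Since $Q_i(y)=H_s(y)+O(\varepsilon)$, (\ref{psi}) follows.

Now insert (\ref{psi}) and (\ref{hit}) in (\ref{Rform}). The bound $|\psi_i(y)|\le c\jp y^{-2}$ gives $|R_{i,i+k}|\le c/k$. The expansion of $R_{i,i+k}$ holds with
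$$\chi(k)=\sigma^{-2}\int_{|y|>R_0}q_k\,(\C^3G^2-{\bf a}\cdot\nabla G).$$
Summing over $k\le s$ replaces $q_k$ by $Q_s$. The contribution of $Q_s-\C G_s$ converges as $s\to\infty$, by dominated convergence. The odd function $\nabla G$ integrates to zero against $G_s$. There remains
$$\frac{\C^4}{\sigma^2}\int_0^s\E[G(B_u)^2;|B_u|>R_0]\,du.$$
The integrand is $(4\pi^2u)^{-1}+O(u^{-3/2})$ for large $u$, and $\C^4/\sigma^2=2\pi^2$.\qed

\begin{corollary}\label{Ccov}
Let $I=[a,b]$.

{\rm(a)} $\Var X(I)=|I|(\log|I|+O(1))$.

{\rm(b)} If $|I|\le a$, then $\sum_{j\ge1}\big(\Cov(X(I),X_j-X_{j-1})-1_{\{a<j\le b\}}\log|I|\big)^2\le c|I|$.

{\rm(c)} If $I'=[b,b+|I|]$, $|I|\to\infty$ and $|I|/a\to0$, then $\Cov(X(I),X(I'))\sim|I|\log2$.
\end{corollary}

\proof For $a<j\le b$, Proposition \ref{Pcov} gives
$$\sum_{a<i\le b}R_{ij}=\tfrac12\log(j-a)+\tfrac12\log(b+1-j)+O\big(1+\sqrt{|I|/j}\big).$$
For other $j$, the sum is $O(\log(1+|I|/d))$, where $d$ is the distance from $j$ to $\{a+1,\dots,b\}$. This proves (a) and (b). In (c), the covariance is $\sum_{i<|I|}\sum_{i<k\le i+|I|}\chi(k)+o(|I|)$, and $\frac12\int_0^1\log(1+1/x)dx=\log2$.\qed

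The last lemma is needed only for Theorem \ref{T3}. It compares two overlaps directly; Le Gall \cite{LG} compares each with an intersection local time.

\begin{lemma}\label{Ltwo}
Let $\Omega^K=\C(K)^{-2}m(S^K[0,s]\cap S^K[s,t])$, where $0<s<t$ and $t\ge2$. Then $\|\Omega^K-\Omega^{K'}\|_2\le ct^{1/3}$.
\end{lemma}

\proof For $L,L'\in\{K,K'\}$ put $\Pi_s^{LL'}(x,y)=\P(T^L_x\le s,T^{L'}_y\le s)/(\C(L)\C(L'))$, and let
$$\pi_0=(\jp x^{-1}+\jp y^{-1})\jp{x-y}^{-1},\qquad\pi_1=\pi_0\,(\jp x^{-1}+\jp y^{-1}+\jp{x-y}^{-1}).$$
As in (\ref{kac}), $\Pi_s^{LL'}\le c\pi_0$. Suppose that $|x|,|y|,|x-y|$ all exceed a large constant. The probability that both orders of visit occur is $O(\pi_1)$. For each order, apply the strong Markov property at the first visit and use $Q_u(y)=\C G_u(y)+O(|y|^{-2})$ twice. This gives
$$\Pi_s^{LL'}(x,y)=\int_0^sp_u(y-x)\big(G_{s-u}(x)+G_{s-u}(y)\big)du+O(\pi_1).$$
So the four functions $\Pi_s^{LL'}$ differ by $O(\pi_1)$. This is trivially true for the remaining $x,y$ as well. By time reversal,
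$$\E(\Omega^K-\Omega^{K'})^2=\iint\big(\Pi_s^{KK}\Pi_{t-s}^{KK}-2\Pi_s^{KK'}\Pi_{t-s}^{KK'}+\Pi_s^{K'K'}\Pi_{t-s}^{K'K'}\big)dx\,dy.$$
The region $|x|\vee|y|>t^{3/5}$ contributes $O(1)$ by (\ref{hit}). The rest is at most $c\iint\pi_0\pi_1\le ct^{3/5}\log t$, the integral being over $|x|,|y|\le t^{3/5}$.\qed

\section{Approximation by a Gaussian process}

Let $\Gamma$ be the centered Gaussian process that has the covariance of $X$ at integer times and is linear in between. Put $r(t)=\sqrt t\,(\log t)^{-51/50}$. Write $Z\approx Z'$ if the two processes can be coupled so that $Z_t-Z'_t=O(r(t))$ a.s. This is an equivalence relation.

\begin{proposition}\label{Pmain}
$X\approx\Gamma$.
\end{proposition}

We have not tried to optimize $51/50$; any exponent larger than $1$ is enough for Section 5.

Call $[2^n,2^{n+1}]$ the $n$-th {\it epoch}. Let $\D_\alpha$ be the family of {\it cells} obtained by cutting each epoch $n\ge n_0$ into $2^{\lceil\alpha\log_2n\rceil}$ equal parts. When a cell is under discussion, $n$ denotes its epoch, so its length is of order $2^nn^{-\alpha}$. We take $n_0$ so large that, for $\alpha\le200$, the cells have integer endpoints and their length either stays the same or doubles from one epoch to the next.

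We shall often use the following union bound. Suppose that for each $n$ there are at most $n^c$ variables $U$, with $\|U\|_p\le u_nn^{o(1)}$ for every $p$. Then
\begin{equation}\label{BC}
\E\sup_n\max_U\frac{|U|}{u_nn^\epsilon}<\infty\qquad\mbox{for every }\epsilon>0.
\end{equation}

The {\it skeleton} consists of the path of $B$ up to time $2^{n_0}$ and its values at the endpoints of $\D_{200}$. It generates a $\sigma$-field $\G$, and its part up to time $u$ generates $\G_u$. Put $Y(I)=\E[X(I)\mid\G]$.

\begin{lemma}\label{Lskel}
For $I=[a,b]\in\D_\alpha$ with $1<\alpha\le12$, and for integers $0\le T\le a$, both $\E[\{m(S(I))\}\mid\G]$ and $\E[\{m(S(I)\setminus S[T,a])\}\mid\G]$ have $L^p$-norm at most $c\sqrt{|I|}\log n$.
\end{lemma}

\proof Let $\eta_\ell=\E[\{V_\ell\}\mid B_\ell]$. By time reversal, $\eta_\ell$ is an even function of $B_\ell$. Its Hermite expansion therefore starts at degree two, so $\|\E[\eta_\ell\mid B_{2\ell}]\|_2\le\frac12\|\eta_\ell\|_2$. The same applies to the second half of $[0,2\ell]$. With (\ref{ov}), this gives $\|\eta_{2\ell}\|_2\le\|\eta_\ell\|_2+c\sqrt\ell$. Hence $\|\eta_\ell\|_2\le c\sqrt\ell$ when $\ell$ is a power of $2$.

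Now $I$ consists of $N$ cells of $\D_{200}$, of length $\ell$, where $cn^{188}\le N\le2n^{200}$. By Lemma \ref{Lmom}(a) and (b), it suffices to bound a sum of $N$ independent copies of $\eta_\ell$. Since $\|\eta_\ell\|_p\le cn\sqrt\ell$, Rosenthal's inequality gives $c(\sqrt{N\ell}+N^{1/p}n\sqrt\ell)\le c\sqrt{|I|}$ for $p\ge4$.\qed

For $J\in\D_{12}$, let $\Omega_J=m(S(J)\cap S[0,\inf J])$. Then
\begin{equation}\label{dec}
X(J)=Y(J)+\xi_J-e_J,
\end{equation}
where $\sigma\xi_J=m(S(J))-\E[m(S(J))\mid\G]$ and $\sigma e_J=\Omega_J-\E[\Omega_J\mid\G]$. Define $a_n=\E\xi_J^2/|J|$. By Corollary \ref{Ccov}(a) and Lemma \ref{Lskel}, $a_n\sim n\log2$.

For a sequence $x=(x_J)_{J\in\D_{12}}$, let $\Phi x$ be the continuous function that vanishes up to time $2^{n_0}$ and is linear on each $J$, with increment $\sqrt{a_n|J|}\,x_J$. Let
$$z_J=Y(J)/\sqrt{a_n|J|}.$$
A hat denotes the corresponding member of a centered Gaussian family with the same joint covariances. The sequence $g$ is always independent of the sequence to which it is added. Let $P_\alpha$ be the orthogonal projection that averages coordinates over each cell of $\D_\alpha$, and let $P=P_{21/20}$.

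Proposition \ref{Pmain} follows at once from the next three lemmas.

\begin{lemma}\label{L1}
$X\approx\Phi(g+z)$ and $\Gamma\approx\Phi(g+\hat z)$.
\end{lemma}

\proof By Lemma \ref{Lmom}(b) and (\ref{BC}), the oscillation of $X$ on the cells of $\D_{12}$ is a.s.\ $O(2^{n/2}n^{-4})$. The same chaining argument applies to $\Gamma$. So we need only consider the endpoints of these cells.

Given $\G$, the bridges over the cells $\Lambda\in\D_{200}$ are independent. Resampling one of them changes $\Omega_J$ by at most the sum of two overlaps, one for the old bridge and one for the new. These are overlaps of $S(\Lambda)$ with $S(J)$ if $\Lambda$ precedes $J$, and with $S[0,\inf J]$ if $\Lambda\subset J$. Let $d_\Lambda$ be the distance from $\Lambda$ to $\inf J$. The Efron--Stein inequality and (\ref{ov}) give
$$\E e_J^2\le c\sum_{\Lambda\subset[0,\sup J]}|\Lambda|^{5/4}(|\Lambda|+d_\Lambda)^{-1/4}\le c\,(2^nn^{-200})^{1/4}\,2^{3n/4}=c\,2^nn^{-50}.$$
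The sum of $\E|e_J|$ over epoch $n$ is thus $O(2^{n/2}n^{-13})$, and the $e_J$ contribute $O(r(t))$ a.s. The same holds for the $\hat e_J$. The $\xi_J$ are uncorrelated with each other and with $z$. So the Gaussian version of (\ref{dec}) already proves $\Gamma\approx\Phi(g+\hat z)$.

Given $\G$, the $\xi_J$ are independent and centered. Embed them successively, by Skorokhod's method, in a Brownian motion $W$ independent of $\G$. The durations $\tau_J$ satisfy
$$\E\tau_J=a_n|J|,\qquad\|\tau_J\|_p\le c\|\xi_J\|_{2p}^2\le cn^2|J|.$$
They are independent, since each uses only the skeleton increments in $J$ and a fresh piece of $W$. Their centered partial sums, up to a cell of epoch $n$, therefore have norm at most $c2^nn^{-4}$. By (\ref{BC}) these sums are a.s.\ $O(2^nn^{-3.9})$. The increments of $W$ over windows of this length in $[0,cn2^n]$ are a.s.\ $O(2^{n/2}n^{-1.9})$. We may thus replace each $\tau_J$ by its mean, and the normalized increments of $W$ provide $g$.\qed

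\begin{lemma}\label{L2}
$\Phi(g+z)\approx\Phi(g+Pz)$ and $\Phi(g+\hat z)\approx\Phi(g+P\hat z)$.
\end{lemma}

\proof We pass from $P_{12}={\rm Id}$ to $P_{21/20}$ in finitely many steps from $\alpha$ to $\alpha'=\alpha-1/200$. Keep only the coordinates in epochs up to $N$; no bound will depend on $N$. For $0\le\theta\le1$ let $x_\theta=g+(\theta P_\alpha+(1-\theta)P_{\alpha'})z$. The key estimate is that, for $I=[a,b]\in\D_\alpha$ of length $\delta$, uniformly in $\theta$,
\begin{equation}\label{key}
\big\|\E[Y(I)\mid x_\theta]\big\|_p\le\sqrt\delta\,n^{-1/2+o(1)}.
\end{equation}

We may assume that $n$ is large. For $0\le k\le\log_2n$, let the window $[u_k,v_k]$ consist of $I$ and the $2^k$ cells of $\D_\alpha$ on either side of it. Since $\alpha>1$, all these cells have length between $\delta/2$ and $2\delta$. Let $\HH_k$ be generated by the skeleton outside $(u_k,v_k)$, and let $\zeta_k=\E[Y(I)\mid\HH_k]$. We show that
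\begin{equation}\label{two}
\|\zeta_k\|_p\le c\sqrt\delta\,2^{-k/2}(\log n)^2,\qquad\big\||P_\alpha z-z_0|\big\|_p\le c\,2^{k/2}n^{-1/2}\log n,
\end{equation}
for some $\HH_k$-measurable vector $z_0$.

For the first bound, note that $\zeta_k=\E[Y(I)\mid\G_{u_k},B_{v_k}]$. With $u_{-1}=b$, write
$$Y(I)=\E[Y(I)\mid\G_{u_k}]+\sum_{j=0}^kd_j,\qquad d_j=\E[Y(I)\mid\G_{u_{j-1}}]-\E[Y(I)\mid\G_{u_j}].$$
By Lemmas \ref{Lmom}(c) and \ref{Lskel}, the first term has norm at most $c\sqrt\delta\,2^{-k/2}$, and $\|d_j\|_p\le c\sqrt\delta\,2^{-j/2}\log n$. View $B_{v_k}$ as an observation of $B_b$ with the independent noise $B_{v_k}-B_b$. Lemma \ref{Lpost}, with $\HH=\G_{u_j}$, gives
$$\big\|\E[d_j\mid\G_{u_j},B_{v_k}]\big\|_p\le c\,\|d_j\|_{2p}\,\frac{\||B_b-B_{u_j}|\|_{2p}}{\sqrt{v_k-b}}\le c\sqrt\delta\,2^{-k/2}\log n .$$
Summing over $j$ proves the first bound.

For the second, identify $P_\alpha z$ isometrically with the sequence $Y(I')/\sqrt{a_{n'}|I'|}$, $I'\in\D_\alpha$, where $n'$ is the epoch of $I'$. The coordinates before the window are $\HH_k$-measurable. The $2^{k+1}+1$ coordinates inside it each have norm at most $cn^{-1/2}\log n$, and there we take $z_0=0$. For $I'$ after the window, compare $V(I')$ with
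$$V^*(I')=m\big(S(I')\setminus(S[0,u_k]\cup S[v_k,\inf I'])\big).$$
The variable $\E[V^*(I')\mid\G]$ is $\HH_k$-measurable, and we use it in place of $\E[V(I')\mid\G]$ to define $z_0$. The differences $V^*(I')-V(I')$ are nonnegative. Their sum is at most $m(S[u_k,v_k]\cap S[v_k,\infty))$, whose norm is at most $c\sqrt{2^k\delta}$. Since $a_{n'}|I'|\ge cn\delta$ and the Euclidean norm is at most the $\ell^1$-norm, (\ref{two}) is proved.

Put $\zeta_{-1}=Y(I)$, so that $\E[\zeta_{k-1}-\zeta_k\mid\HH_k]=0$ for $k\ge0$. The vector $x_\theta-g$ is the image of $P_\alpha z$ under a linear contraction. So Lemma \ref{Lpost} and (\ref{two}) give
$$\big\|\E[\zeta_{k-1}-\zeta_k\mid x_\theta]\big\|_p\le c\sqrt\delta\,n^{-1/2}(\log n)^3.$$
Sum over $k\le\log_2n$, and bound the last $\zeta_k$ by (\ref{two}). This proves (\ref{key}).

The function $\Phi\,\E[x_1-x_0\mid x_\theta]$ vanishes at the endpoints of $\D_{\alpha'}$. On a cell of $\D_{\alpha'}$, it is bounded by twice the sum of $|\E[Y(I)\mid x_\theta]|$ over the at most $2n^{1/200}$ cells $I\in\D_\alpha$ that this cell contains. By (\ref{key}), its supremum there has $L^p$-norm at most
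$$2^{n/2}\,n^{1/200-\alpha/2-1/2+o(1)}\le2^{n/2}\,n^{-1.0225+o(1)},$$
because $\alpha\ge1.055$. Apply (\ref{BC}) and Lemma \ref{Ltr} with the norm $\sup_t|\Phi x(t)|/r(t)$. We obtain couplings of $x_0$ and $x_1$ whose mean distance is bounded in $N$. A weak limit as $N\to\infty$ and lower semicontinuity give $\Phi(g+P_\alpha z)\approx\Phi(g+P_{\alpha'}z)$.

In the Gaussian family, the conditional expectation in (\ref{key}) is the best linear predictor. Its variance depends only on covariances, so it is at most the variance of $\E[Y(I)\mid x_\theta]$. All its $L^p$-norms are comparable. Hence (\ref{key}), and the rest of the argument, hold for $\hat z$ too.\qed

\begin{lemma}\label{L3}
$g+Pz$ and $g+P\hat z$ are tail equivalent.
\end{lemma}

\proof The components orthogonal to the range of $P$ can be taken equal. So we consider the coordinates $\bar z_I=Y(I)/\sqrt{a_n|I|}$, $I\in\D_{21/20}$. Let $n_i=\lfloor i^{5/2}\rfloor$ and $t_i=2^{n_i}$. For large $i$, the $i$-th {\it group} consists of the cells in $[t_i,t_{i+1}]$. Within it $n\asymp n_i$, and the number of cells is $d\asymp n^{3/5+21/20}=n^{33/20}$.

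We first make the groups independent. For $I$ in group $i$, let
$$z_I^\circ=\frac{\E[\{m(S(I)\setminus S[t_i,\inf I])\}\mid\G]}{\sigma\sqrt{a_n|I|}},\qquad\Omega^\circ_I=m(S(I)\setminus S[t_i,\inf I])-V(I)\ge0.$$
By (\ref{ov}), $\|\Omega^\circ_I\|_p\le c\sqrt{|I|}$. Also $\sum_I\Omega^\circ_I\le m(S[0,t_i]\cap S[t_i,\infty))$, which has norm at most $c\sqrt{t_i}$. Summing over the group,
\begin{equation}\label{cut}
\E\sum_I(\bar z_I-z_I^\circ)^2\le\frac cn\,\Big\|\max_I\frac{\Omega^\circ_I}{\sqrt{|I|}}\Big\|_2\,\frac{\|\sum_I\Omega^\circ_I\|_2}{\min_I\sqrt{|I|}}\le n^{-19/40+o(1)}=i^{-19/16+o(1)}.
\end{equation}

Next we make each group sub-Gaussian. Number its cells $1,\dots,d$, and let ${\cal A}_j$ be generated by the skeleton increments in the first $j$ of them. If the $j$-th cell ends at time $u$, Lemma \ref{Lmom}(c) gives
\begin{equation}\label{pred}
\Big\|\sum_{j'>j}\E[z^\circ_{j'}\mid{\cal A}_j]^2\Big\|_{p/2}\le\frac cn\sum_{I:\,\inf I\ge u}\frac{|I|}{\sup I-u}\Big(\frac u{\sup I}\Big)^2\le\frac{c\log n}n.
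\end{equation}
Let $\pi_{-1}(j)=j$ and $\pi_k(j)=2^k\lfloor(j-1)/2^k\rfloor$ for $0\le k\le k_*=\lceil\log_2d\rceil$. Then $z^\circ=\sum_kz^k$, where
$$z^k_j=\E[z^\circ_j\mid{\cal A}_{\pi_{k-1}(j)}]-\E[z^\circ_j\mid{\cal A}_{\pi_k(j)}].$$
For fixed $k$, the restrictions $z^{k,l}$ of $z^k$ to consecutive blocks of $2^k$ indices are martingale differences. On a block, $\pi_k$ is constant and $\pi_{k-1}$ takes at most two values. So (\ref{pred}) and Lemma \ref{Lskel} give $\||z^{k,l}|\|_p\le cn^{-1/2}\log n$.

Fix a small $\epsilon>0$ and put $\rho_0=n_i^{-1/2+\epsilon}$. Replace $z^{k,l}$ by $z^{k,l}1_{\{|z^{k,l}|\le\rho_0\}}$ minus its conditional mean given the start of the block. Let $w$ be the resulting version of $z^\circ$. Taking $p$ large, we get
\begin{equation}\label{trunc}
\E|w-z^\circ|^2\le cn^{-10}.
\end{equation}
The new differences have length at most $2\rho_0$. The Azuma--Hoeffding bound for each $k$, and H\"older's inequality over $k$, give
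$$\E e^{w\cdot x}\le e^{\rho^2|x|^2/2},\qquad\rho=2(k_*+1)\rho_0.$$
Thus $\vartheta=\rho^2\sqrt d\le n^{-7/40+3\epsilon}$ for large $i$. By Lemma \ref{Lhel}, the squared Hellinger distance between $g+w$ and $g+\hat w$ on group $i$ is at most $c\,i^{-35/32+19\epsilon}$. This is summable if $\epsilon$ is small.

The vectors $w$ of different groups are independent, so $g+w$ and $g+\hat w$ are tail equivalent by Lemma \ref{Ltail}(c). By (\ref{cut}) and (\ref{trunc}), $\bar z-w$ has finite second moment in $\ell^2$. So does its Gaussian version. Two applications of Lemma \ref{Ltail}(b) complete the proof.\qed

\section{Proofs of the theorems}

By (\ref{mean}) we may use $\E V_t$ and $v(t)$ interchangeably. Let $\lambda_n=n\log2+O(\log n)$, and let
$$x_J=\Gamma(J)/\sqrt{\lambda_n|J|},\qquad J\in\D_{12}.$$
Write the covariance of $x$ as ${\rm Id}+A$. For a dyadic interval $I$ within an epoch that is a union of cells, let $u_I$ be the positive unit vector that is constant on these cells and zero elsewhere.

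\begin{lemma}\label{LA}
If $n_0$ is large enough, then $\|A\|\le1/2$. For $I$ in epoch $n$,
$$|Au_I|\le c\,\big(1+\big|\log|I|-\lambda_n\big|\big)/n.$$
\end{lemma}

\proof Cut $A$ into blocks indexed by pairs of epochs $n\le n'$. The diagonal entries are $O(\log n/n)$, by Corollary \ref{Ccov}(a). If $n'\le n+1$, Proposition \ref{Pcov} bounds the entry for two cells $k\ge1$ places apart by $c/(nk)$. So these blocks have norm $O(\log n/n)$. If $n'\ge n+2$, the block has Hilbert--Schmidt norm at most $c2^{(n-n')/2}/n$. Hence $\|A\|\le c\log n_0/n_0$.

For $J$ in epoch $n'$,
$$(Au_I)_J=\frac{\Cov(X(I),X(J))-\lambda_n|I\cap J|}{\sqrt{\lambda_n\lambda_{n'}|I||J|}}.$$
For $n'\ge n/2$, use the Cauchy--Schwarz inequality within each $J$ and Corollary \ref{Ccov}(b). The epochs $n'<n/2$ contribute $O(2^{-n/2})$ to $|Au_I|^2$, since there $|R_{ij}|\le c2^{-n}$.\qed

\begin{proposition}\label{Pup}
Let $M_n\le n^2$ be powers of $2$, let $s_n=2^n/M_n$ and $b_n=1+|\lambda_n-\log s_n|$. Suppose that $\sum_nM_nb_n^2/n^2<\infty$. Let $\varphi$ be a continuous clock with slope $\lambda_n$ on epoch $n$. Then $\Gamma$ can be coupled with a Brownian motion $\beta$ so that a.s.
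$$\sup_{2^n\le t\le2^{n+1}}|\Gamma_t-\beta(\varphi(t))|=O\big(b_n\sqrt{s_n/n}\big).$$
If $\lambda_n=n\log2$, the same holds with $\Gamma_t$ replaced by $\beta'(t\log t)$, where $\beta'$ is a Brownian motion.
\end{proposition}

\proof Express $x$ in the orthonormal Haar basis of each epoch. Say that a basis vector has level $k\in{\mathbb Z}$ if its support has length $2^{-k}s_n$. There are at most $2^{k+1}M_n$ such vectors. By Lemma \ref{LA}, we may take $\epsilon=c(b_n+|k|)/n$ for them in Proposition \ref{Pgauss}. Choose $\theta=k\epsilon$ if $k\ge1$, and $\theta=4^{-n}$ if $k\le0$. Epoch $n$ contributes at most
$$\frac{cM_n}{n^2}\Big(\sum_{k\le0}2^k(b_n+|k|)^2+\sum_{k\ge1}2^k(b_n+k)^2e^{-k^2}\Big)\le\frac{cM_nb_n^2}{n^2}$$
to the series in that proposition, which therefore converges.

Couple $x$ with $g$ accordingly, and regard $g$ as the normalized increments of $\beta\circ\varphi$. The levels $k\le0$ of all epochs together produce a bounded difference between the paths. A unit Haar vector of level $k\ge1$ produces a tent of height $\frac12\sqrt{\lambda_n2^{-k}s_n}$, and the tents of one level have disjoint supports. So the difference on epoch $n$ is
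$$O\Big(1+\sum_{k\ge1}\frac{k(b_n+k)}n\sqrt{n2^{-k}s_n}\Big)=O\big(b_n\sqrt{s_n/n}\big).$$
Oscillations inside the cells of $\D_{12}$ are negligible, as in Lemma \ref{L1}. For $\beta'(t\log t)$ and $\lambda_n=n\log2$, the matrix $A$ is diagonal with entries $O(1/n)$, and the same proof applies.\qed

\noindent{\bf Proof of Theorems \ref{T1}(i) and \ref{T2}(i):} We can multiply $f$ by a function that increases slowly to infinity and keep the integral finite. So it suffices to obtain the error $O(\sqrt t/f(t))$. We may also assume that $f(t)\ge(\log t)^{3/4}$. Convergence of the integral forces $f(t)=o(\log t)$, as one sees by integrating over $[t,t^2]$. Hence $r(t)=o(\sqrt t/f(t))$, and by Proposition \ref{Pmain} we may replace $X$ by $\Gamma$. Put $f_n=f(2^{n+1})$.

For Theorem \ref{T1}, take $\lambda_n=n\log2$ and $M_n\asymp f_n^2(\log n)^2/n$. Then $b_n\asymp\log n$, and
$$\frac{M_nb_n^2}{n^2}\asymp\frac{f_n^2(\log n)^4}{n^3},\qquad b_n\sqrt{s_n/n}\asymp\frac{2^{n/2}}{f_n}.$$
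The series converges because ${\cal I}(f)<\infty$. Compose the two couplings of Proposition \ref{Pup}.

For Theorem \ref{T2}, take $M_n\asymp f_n^2/n$ and $\lambda_n=\log s_n$. Then $b_n=1$, the series has terms of order $f_n^2/n^3$, and the error is again of order $2^{n/2}/f_n$.\qed

\noindent{\bf Proof of Theorems \ref{T1}(ii) and \ref{T2}(ii):} Replacing $f$ by $f\wedge\log$ keeps the integral infinite. Suppose the conclusion fails. By Proposition \ref{Pmain}, there is then a coupling in which
\begin{equation}\label{abs}
\Gamma_t-Z_t=O(\sqrt t/f(t))
\end{equation}
with positive probability. Here $Z_t=\beta(t\log t)$ in the case of Theorem \ref{T1}, and $Z$ has independent increments in the case of Theorem \ref{T2}. In the latter case, take an independent copy $(\Gamma',Z')$ and pass to $(\Gamma-\Gamma',Z-Z')/\sqrt2$. This allows us to assume that the increments of $Z$ are symmetric.

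Let $f_n=f(2^n)$. Let $b_n=\log n$ in the first case and $b_n=1$ in the second, and put $d_n=b_n/n$. Choose $\eta_n\downarrow0$ such that $\sum\eta_nf_n^2b_n^4/n^3=\infty$, and powers of two $M_n\asymp\eta_nf_n^2b_n^2/n$. The epochs with $M_n<\sqrt n$ contribute a finite amount to $\sum M_nd_n^2$. Discard them, along with finitely many initial epochs. Over those that remain,
$$\Sigma_N=\sum_{n\le N}M_nd_n^2\to\infty,\qquad\log M_n\asymp\log n.$$
Cut epoch $n$ into $M_n$ equal intervals $I$. In the first case define
$$U_N(Z)=\sum_{n\le N}d_n\sum_I\Big(\cos\frac{Z(I)}{\sqrt{\varphi(I)}}-e^{-1/2}\Big),\qquad\varphi(t)=t\log t.$$
In the second, group the intervals into disjoint adjacent pairs and define
$$U_N(Z)=\sum_{n\le N}d_n\sum_{(I,I')}\sin\frac{Z(I)}{\sqrt{n|I|}}\,\sin\frac{Z(I')}{\sqrt{n|I|}}.$$
In both cases the terms are independent, centered and bounded, so $U_N(Z)/\Sigma_N\to0$ in $L^2$.

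Now consider $U_N(\Gamma)$. In the first case, Corollary \ref{Ccov}(a) gives
$$\frac{\Var\Gamma(I)}{\varphi(I)}=1-\frac{\log M_n+O(1)}{n\log2}\le1-cd_n,$$
so each term of the inner sum has mean at least $cd_n$. In the second case the same is true, by Corollary \ref{Ccov}(a), (c) and the Gaussian identity
$$\E[\sin\xi\sin\xi']=e^{-(\Var\xi+\Var\xi')/2}\sinh\Cov(\xi,\xi').$$
Thus $\E U_N(\Gamma)\ge c\Sigma_N$. As a function of $x$, $U_N(\Gamma)$ has squared gradient at most $c\Sigma_N$. By Lemma \ref{LA} and the Gaussian Poincar\'e inequality, $\Var U_N(\Gamma)\le c\Sigma_N$. So $U_N(\Gamma)-U_N(Z)\ge c\Sigma_N$ with probability tending to one.

On the event (\ref{abs}), however, corresponding terms of the inner sums differ by
$$O\Big(\frac{2^{n/2}}{f_n\sqrt{n|I|}}\Big)=O(\sqrt{\eta_n}\,d_n)=o(d_n).$$
There $U_N(\Gamma)-U_N(Z)=o(\Sigma_N)$, a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{T3}:} Let $D_t=X_t^K-X_t^{K'}$, and let $D[I]$ be the same quantity computed from the sausages over $I$. By Lemma \ref{Ltwo}, for adjacent intervals,
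\begin{equation}\label{add}
\big\|D[I\cup I']-D[I]-D[I']\big\|_2\le c|I\cup I'|^{1/3}.
\end{equation}
Put $\kappa_s=\|D_s\|_2/\sqrt s$. For integers $s,s'$, halve $[0,ss']$ down to blocks of length $s$. The errors (\ref{add}) within one generation are independent and centered. Summing over generations gives $|\kappa_{ss'}-\kappa_s|\le cs^{-1/6}$. So $\kappa_s$ has a limit $\kappa=\kappa(K,K')$, and
\begin{equation}\label{kap}
\|D_s\|_2=\kappa\sqrt s+O(s^{1/3}).
\end{equation}

Let $I_j=[(j-1)^{10},j^{10}]$. By (\ref{add}), $D_{k^{10}}=\sum_{j\le k}D[I_j]+\sum_{j\le k}e_j$ with $\|e_j\|_2\le cj^{10/3}$. Since $\sum j^{-9/2}|e_j|<\infty$ a.s., the second sum is $O(k^{9/2})$. By Lemma \ref{Lmom}(b), the oscillation of $D$ on $I_k$ is a.s.\ $o(k^5)$.

Embed the independent variables $D[I_j]$ in a Brownian motion. The durations are independent, with means $(\kappa^2+o(1))|I_j|$ and variances $O(j^{18}\log^4(2j))$. By Kolmogorov's strong law, the sum of the first $k$ is $(\kappa^2+o(1))k^{10}$ a.s. The law of the iterated logarithm for Brownian motion now gives the first assertion.

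The function $\kappa$ satisfies the triangle inequality, and by scaling it is unchanged when both sets are dilated by the same factor. If $\kappa(K,\varrho K)=0$, then $\kappa(K,\varrho^jK)=0$ for all $j\ge1$. By (\ref{kap}), it follows that $\Var X_t^K-\Var X_t^{\varrho^jK}=o(t)$. But $X_t^{\varrho^jK}$ has the law of $\varrho^jX^K_{t/\varrho^{2j}}$. By Corollary \ref{Ccov}(a), the difference of variances is $2jt\log\varrho+O(t)$ for large $t$, with a constant independent of $j$. For $\varrho\ne1$ and $j$ large, this is a contradiction.\qed

\noindent{\bf Proof of Corollary \ref{C1}:} Apply Theorem \ref{T1} to $K_1$ with $f=1$, and then Theorem \ref{T3}. This gives both upper bounds and the optimality of the first.

If the error $o(\sqrt t)$ were possible for one set, there would be two Brownian motions such that $\beta'(t\log t)-\beta(t\log t)\sim c\sqrt t$ a.s., with $c>0$. Consider
$$L_N(Z)=\frac1{\log N}\sum_{n=1}^N\frac{2^{-n/2}}n\,(Z_{2^{n+1}}-Z_{2^n}).$$
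For each of $\beta(t\log t)$ and $\beta'(t\log t)$, this is centered with variance $O(1/\log N)$. For their difference it tends to $c(\sqrt2-1)$, which is impossible.\qed

\end{document}
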